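\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{Fixed-distance codes below the coefficient $d-3$ via\\quadratic checks and staggered norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yekhanin recently showed that, over any fixed alphabet of $q$ symbols, length $n$ and fixed minimum distance $d\ge4$ can be achieved with redundancy $(d-3)\log_q n+O(\sqrt{\log n})$. We improve this bound for every $q$ and every $d\ge6$. At distances six and eight we lower the leading coefficient over all alphabets, from $3$ to $17/6$ and from $5$ to $19/4$, with a bounded error term. For general $d$ we replace $\sqrt{\log n}$ by $(\log n)^{1/\lceil\log_2(d-1)\rceil}$. We also attain the BCH coefficient $\lceil(d-2)(q-1)/q\rceil$ when $q$ is not a prime power. Whether the Hamming coefficient is always attainable remains open.

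At distances six and eight, checks of degree at most three confine every undetected short error to an affine line. Field norms of several degrees detect errors on a line. We add these norms together with different shifts, so that only the most expensive one contributes to the leading coefficient.
\end{abstract}

\noindent\textbf{Keywords.} Fixed minimum distance, redundancy, symmetric bilinear forms, field norms, Rankin construction, BCH bound.

\section{Introduction}\label{sec:introduction}
Fix integers $q\ge2$ and $d\ge4$, and let $n$ grow. A code is any subset of $\Sigma_q^n$, where $\Sigma_q=\{0,\ldots,q-1\}$, and $A_q(n,d)$ is the maximum cardinality of a code whose words are pairwise at Hamming distance at least $d$. As in \cite{YD,Y}, the optimal redundancy and its leading coefficient are
\[
 \rho_q(n,d)=n-\log_q A_q(n,d),\qquad
 c(q,d)=\liminf_{n\to\infty}\frac{\rho_q(n,d)}{\log_q n}.
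\]

Sphere packing gives $c(q,d)\ge\lfloor(d-1)/2\rfloor$. In the other direction, Yekhanin \cite[Theorem~1.1]{Y} proved that
\begin{equation}\label{eq:yekhanin}
 \rho_q(n,d)\le(d-3)\log_q n+O_{q,d}\bigl(\sqrt{\log n}\bigr).
\end{equation}
This determines $c(q,4)$ and $c(q,5)$, so distance six is the first open case. Our main result shows that the coefficient $d-3$ is not optimal there, or at distance eight, for any alphabet.

\begin{theorem}\label{thm:main}
For every integer $q\ge2$ there is a constant $C_q$ such that for all $n\ge1$,
\[
 A_q(n,6)\ge\frac{q^n}{C_q\,n^{17/6}},\qquad
 A_q(n,8)\ge\frac{q^n}{C_q\,n^{19/4}}.
\]
In particular, $c(q,6)\le17/6$ and $c(q,8)\le19/4$.
\end{theorem}

For arbitrary distance we prove two further bounds.

\begin{theorem}\label{thm:general}
For all fixed integers $q\ge2$ and $d\ge4$,
\begin{align}
 \rho_q(n,d)&\le(d-3)\log_q n+O_{q,d}\bigl((\log n)^{1/\lceil\log_2(d-1)\rceil}\bigr),\label{eq:rankin}\\
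 \rho_q(n,d)&\le\left\lceil\frac{(d-2)(q-1)}{q}\right\rceil\log_q n+O_{q,d}(1).\label{eq:bch}
\end{align}
\end{theorem}

The exponent in the error term of \eqref{eq:rankin} is at most $1/3$ for $d\ge6$. The coefficient in \eqref{eq:bch} equals $d-2-\lfloor(d-2)/q\rfloor$. Hence we have the following.

\begin{corollary}\label{cor:all}
The bound \eqref{eq:yekhanin} is not sharp for any $q\ge2$ and $d\ge6$. If $d\in\{6,8\}$ or $d\ge2q+2$, then $c(q,d)<d-3$.
\end{corollary}

These results stop short of the statement one would most like, namely $c(q,d)=\lfloor(d-1)/2\rfloor$ for all $q$ and $d$. We neither prove nor disprove it. At distance six the gap is now between $2$ and $17/6$. When $d\le2q+1$ and $d\notin\{6,8\}$, we do not lower the coefficient $d-3$.

\subsection{Why nonlinearity is not needed at distances six and eight}
The codes behind \eqref{eq:yekhanin} are nonlinear, and at distance four they have to be when $q>2$ is a prime power \cite[Proposition~1.3]{Y}. Theorem~\ref{thm:main} instead comes from explicit linear codes over a fixed field.

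\begin{proposition}\label{prop:linear}
Let $Q$ be a prime power and $m$ a positive integer.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item If $12\mid m$, there is an $\F_Q$-linear code of length $Q^m$, minimum distance at least six and redundancy at most $\frac{17}{6}m+5$.
\item If $60\mid m$ and $3\nmid Q$, there is an $\F_Q$-linear code of length $Q^m$, minimum distance at least eight and redundancy at most $\frac{19}{4}m+32$.
\end{enumerate}
\end{proposition}

\subsection{Prior work and what is new}
The bound $c(q,6)\le3$ is due to Dumer \cite{Dumer}, and \eqref{eq:yekhanin} recovers it. Better values were known for small alphabets: $c(3,6)\le5/2$ by Dumer \cite{Dumer}, and $c(4,6)\le17/6$ by Feng, Wu and Rao \cite{FWR}. We quote these from the survey in \cite[Section~II]{YD}. At distance eight, Yekhanin and Dumer \cite{YD} obtained $5+1/6$, and \eqref{eq:yekhanin} gives $5$. As far as we know, $3$ and $5$ were the best coefficients for every $q\ge5$.

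The closest earlier result is the quaternary bound of \cite{FWR}. Its coefficient $17/6=5/2+1/3$ is exactly the cost of our quadratic checks together with one cubic norm, and we claim no novelty for that outline. Over a larger field a line can carry five errors, and a quartic norm is needed as well. Imposed separately, it would bring the total to $37/12$, which exceeds $3$. The new point is that all norms after the first can be imposed at bounded cost. At distance eight we also need a reduction from planes to lines.

Several ingredients are borrowed. The norm check on a line comes from \cite{Dumer,YD}. Our quadratic checks are a symmetric form of the Delsarte--Gabidulin rank-metric construction \cite{Delsarte,Gabidulin}, as studied by Schmidt \cite{Schmidt}. We analyze them by an orthogonality argument of the kind used by van Lint and Wilson \cite{LW}. Separating shifted sequences by their first nonzero terms is also the principle of zigzag decoding \cite{GK}.

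The bound \eqref{eq:rankin} keeps the moment checks and the real lifts of \cite{Y}, but replaces Behrend's sphere \cite{Behrend} by Rankin's iteration of spheres \cite{Rankin,LL}. For prime powers, \eqref{eq:bch} is the classical BCH bound. For other $q$, the usual argument passes to the next prime power $q'$ and gives $d-2-\lfloor(d-2)/q'\rfloor$ \cite[Section~II]{YD}. Our gain over this grows linearly in $d$; for example, the bound on $c(6,14)$ drops from $11$ to $10$. The proof adapts the power-sum constructions of \cite{BC,GS}, in the spirit of twisted BCH codes \cite{EB}.

\subsection{Overview of the method}
We label the positions by the elements of $\F_{Q^m}$, regarded as an $m$-dimensional space over $\F_Q$. Each group of checks lowers the possible affine dimension of the support of a short codeword.

\smallskip\noindent\textbf{Quadratic checks count twice.}
If a word passes the check $x^{1+Q^j}$, it also passes $x^{1+Q^{m-j}}$. An interval of values of $j$ centered at $m/2$ therefore costs half of what its length suggests. With $(t+\frac12)m+1$ check symbols we force every codeword of weight at most $2t+1$ into an affine subspace of dimension $t-1$. At distance six this is a line.

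\smallskip\noindent\textbf{From a plane to a line.}
At distance eight the subspace is a plane. A word on a plane has four third moments, and one cubic check in a suitable field forces all four to vanish. For at most seven points this is possible only on a line.

\smallskip\noindent\textbf{Sharing the norm checks.}
A word on a line has a first nonvanishing moment, say of degree $\nu$. A norm of degree $\nu$ detects it, using $m/\nu$ symbols, but $\nu$ is not known in advance. We cut each locator into blocks of bounded size and add the degree-$j$ norm of block $l$ into slot $j+l$. The first block on which the line is nonconstant, together with the degree $\nu$, then produces a term that nothing can cancel.

\subsection{Organization}
Section~\ref{sec:quadratic} treats the quadratic checks and Section~\ref{sec:norms} the staggered norms. Section~\ref{sec:sixeight} combines them to prove Proposition~\ref{prop:linear} and Theorem~\ref{thm:main}. Section~\ref{sec:general} proves Theorem~\ref{thm:general} and can be read independently. Section~\ref{sec:limitations} describes what is left open.

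\section{Quadratic checks and affine dimension}\label{sec:quadratic}
In Sections~\ref{sec:quadratic}--\ref{sec:sixeight}, put $k=\F_Q$ and $F=\F_{Q^m}$. Lines, planes and affine functions on $F$ refer to its structure as a $k$-vector space. Degrees of polynomial functions on $F$ are measured in coordinates over $k$.

\begin{definition}\label{def:configuration}
A \emph{configuration} of weight $w\ge1$ consists of distinct points $x_1,\ldots,x_w\in F$ and nonzero coefficients $\delta_1,\ldots,\delta_w\in k$. A \emph{check} is a map $f$ from $F$ to a $k$-vector space, and its \emph{cost} is the dimension of that space. The configuration \emph{passes} $f$ if $\sum_i\delta_if(x_i)=0$. It has \emph{strength} $j$ if it passes every polynomial function $F\to k$ of degree at most $j$.
\end{definition}

Suppose no configuration of weight less than $d$ passes all the checks in some list. Then the words $u\in k^F$ with $\sum_xu_xf(x)=0$ for every $f$ in the list form a linear code of length $Q^m$ and minimum distance at least $d$. Its redundancy is at most the total cost of the list.

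Let $m=2h$ be even, let $t\ge1$, and consider the checks
\begin{equation}\label{eq:quadratic}
 1,\qquad x,\qquad x^{1+Q^{h+j}}\quad(0\le j\le t-1).
\end{equation}
The check with $j=0$ takes values in the subfield $\F_{Q^h}$. The total cost is therefore
\[
 1+m+h+(t-1)m=\left(t+\tfrac12\right)m+1.
\]

\begin{lemma}\label{lem:quadratic}
A configuration of weight $w\le2t+1$ that passes \eqref{eq:quadratic} has strength two, and its points lie in an affine subspace of dimension at most $t-1$.
\end{lemma}
\begin{proof}
There are three steps.

\smallskip\noindent\textbf{Orthogonality.}
Equip $F^w$ with the nondegenerate symmetric bilinear form $\langle a,b\rangle=\sum_i\delta_ia_ib_i$. Let $\sigma$ raise each coordinate to the $Q$th power. It is a semilinear bijection, and $\langle\sigma a,\sigma b\rangle=\langle a,b\rangle^Q$ because the $\delta_i$ lie in $k$. Put
\[
 \one=(1,\ldots,1),\qquad X_i=\sigma^i(x_1,\ldots,x_w)\quad(i\in\Z),
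\]
so that $X_{i+m}=X_i$. Applying powers of $\sigma$ to the checks gives, for all $i$ and $0\le j\le t-1$,
\[
 \langle\one,\one\rangle=\langle\one,X_i\rangle=\langle X_i,X_{i+h+j}\rangle=0.
\]
By symmetry and periodicity, $\langle X_i,X_{i+h-j}\rangle=\langle X_{i+h-j},X_{i+2h}\rangle$. The last two indices differ by $h+j$, so this product vanishes too. Hence
\begin{equation}\label{eq:rectangle}
 \langle X_i,X_{h+j}\rangle=0\qquad(0\le i,j\le t-1).
\end{equation}

\smallskip\noindent\textbf{Counting dimensions.}
The vector $\one$ is isotropic, so the form induces a nondegenerate form on $W=\one^\perp/F\one$. This space has dimension $w-2\le2t-1$, and $\sigma$ acts on it bijectively. Write $\bar X_i$ for the image of $X_i$ in $W$.

Let $a\ge0$ be least such that $\bar X_a$ lies in the span $\bar U$ of $\bar X_0,\ldots,\bar X_{a-1}$. These $a$ vectors are independent. Their span is stable under $\sigma$, so it contains every $\bar X_i$. Applying $\sigma^h$ shows that $\bar X_h,\ldots,\bar X_{h+a-1}$ is a second basis of $\bar U$.

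If $a\ge t$, then \eqref{eq:rectangle} gives two mutually orthogonal subspaces of $W$, each of dimension $t$. This is impossible, since $\dim W<2t$. Thus $a\le t-1$, and \eqref{eq:rectangle} says that the two bases of $\bar U$ are orthogonal to each other. Consequently the form vanishes identically on the span $U\subseteq F^w$ of $\one$ and all the $X_i$, and $\dim_FU=a+1\le t$.

\smallskip\noindent\textbf{Affine functions.}
The $m$ automorphisms $x\mapsto x^{Q^i}$ are linearly independent over $F$, so they form an $F$-basis of the $k$-linear maps $F\to F$. Hence $U$ contains the vector $(\ell(x_1),\ldots,\ell(x_w))$ for every affine function $\ell:F\to k$. As the form vanishes on $U$, the configuration passes every product of two affine functions. It therefore has strength two.

These evaluation vectors form a subspace of $k^w$ whose dimension is one more than the dimension of the affine span of the points. Vectors in $k^w$ that are independent over $k$ remain independent over $F$. So the affine span has dimension at most $\dim_FU-1\le t-1$.
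\end{proof}

\section{Staggered norms on a line}\label{sec:norms}
\subsection{The check}
Fix integers $1\le e\le g$ and a positive common multiple $b$ of $e,e+1,\ldots,g$. Suppose $m=bL$. Using a $k$-linear isomorphism $F\cong(\F_{Q^b})^L$, write each $x\in F$ as $(x^{(1)},\ldots,x^{(L)})$. For $e\le j\le g$, let
\[
 N_j:\F_{Q^b}\longrightarrow\F_{Q^{b/j}},\qquad
 N_j(y)=\prod_{i=0}^{j-1}y^{Q^{ib/j}}
\]
be the field norm. It vanishes only at zero. Since $b/j\le b/e$, we can fix a $k$-linear injection $\iota_j:\F_{Q^{b/j}}\to k^{b/e}$. Define
\begin{equation}\label{eq:staggered}
 \Psi_c(x)=\sum_{\substack{e\le j\le g,\ 1\le l\le L\\ j+l=c}}
 \iota_j\bigl(N_j(x^{(l)})\bigr)\in k^{b/e},
 \qquad e+1\le c\le g+L.
\end{equation}
There are $L+g-e$ of these checks, so their total cost is
\begin{equation}\label{eq:staggeredcost}
 \frac me+\frac{(g-e)b}{e}.
\end{equation}

\subsection{The first nonzero term}
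\begin{lemma}\label{lem:staggered}
No collinear configuration of strength $e-1$ and weight $w\le g+1$ passes all the checks \eqref{eq:staggered}.
\end{lemma}
\begin{proof}
Write $x_i=y+a_iz$, where $y,z\in F$, $z\ne0$, and the $a_i\in k$ are distinct. Put $M_j=\sum_i\delta_ia_i^j$, with $0^0=1$. The parameter on the line extends to an affine function on $F$, so $M_j=0$ for $j<e$. The Vandermonde matrix of the $a_i$ is invertible, so $M_0,\ldots,M_{w-1}$ are not all zero. Thus the least $\nu$ with $M_\nu\ne0$ satisfies $e\le\nu\le g$. Let $l_0$ be least with $z^{(l_0)}\ne0$, and put
\[
 S_{j,l}=\sum_i\delta_iN_j\bigl(x_i^{(l)}\bigr).
\]

For $a\in k$ and $y',z'\in\F_{Q^b}$ we have
\[
 N_j(y'+az')=\prod_{i=0}^{j-1}\bigl((y')^{Q^{ib/j}}+a\,(z')^{Q^{ib/j}}\bigr).
\]
This is a polynomial in $a$ of degree at most $j$, in which $a^j$ has coefficient $N_j(z')$. It follows that $S_{j,l}=0$ whenever $j<\nu$, and that
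\[
 S_{\nu,l_0}=M_\nu\,N_\nu\bigl(z^{(l_0)}\bigr)\ne0.
\]
Also $S_{j,l}=M_0N_j(y^{(l)})=0$ whenever $l<l_0$.

Take $c=\nu+l_0$. Every pair $(j,l)\ne(\nu,l_0)$ with $j+l=c$ has $j<\nu$ or $l<l_0$. Therefore
\[
 \sum_i\delta_i\Psi_c(x_i)=\iota_\nu(S_{\nu,l_0})\ne0.\qedhere
\]
\end{proof}

\section{Distances six and eight}\label{sec:sixeight}
\subsection{Distance six}
\begin{proof}[Proof of Proposition~\ref{prop:linear}(a)]
Use \eqref{eq:quadratic} with $t=2$, and \eqref{eq:staggered} with $(e,g,b)=(3,4,12)$. By Lemma~\ref{lem:quadratic}, a configuration of weight at most five that passes the first group is collinear and has strength two. By Lemma~\ref{lem:staggered} it fails the second group. The total cost is
\[
 \left(\frac52m+1\right)+\left(\frac m3+4\right)=\frac{17}6m+5.\qedhere
\]
\end{proof}

\subsection{Distance eight}
Assume $6\mid m$ and $3\nmid Q$. Fix a $k$-linear injection $\eta:F\to\F_{Q^{m+1}}$, and consider the check
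\begin{equation}\label{eq:cubic}
 x\longmapsto\eta(x)^3,
\end{equation}
of cost $m+1$.

\begin{lemma}\label{lem:cubic}
A configuration of strength two that lies in a plane and passes \eqref{eq:cubic} has strength three.
\end{lemma}
\begin{proof}
Choose affine coordinates $(a,b)$ on the plane. Then $\eta(x_i)=y+a_iz+b_iz'$, where $y,z,z'\in\F_{Q^{m+1}}$ and $z,z'$ are independent over $k$. Put $\theta=z'/z$. Since $\theta\notin k$, its degree over $k$ is a divisor of $m+1$ greater than one. As $m+1$ is coprime to six, that degree is at least five. In particular, $1,\theta,\theta^2,\theta^3$ are independent over $k$.

In the expansion of $\sum_i\delta_i\eta(x_i)^3$, all terms of degree at most two in $(a_i,b_i)$ sum to zero. What remains is
\[
 0=z^3\sum_{j=0}^3\binom3j\Bigl(\sum_i\delta_ia_i^{3-j}b_i^j\Bigr)\theta^j.
\]
The binomial coefficients are nonzero in $k$, so the four inner sums vanish. Thus the configuration passes every polynomial of degree at most three in $(a,b)$. Every polynomial of degree at most three on $F$ restricts to such a polynomial on the plane.
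\end{proof}

The next statement is a small case of a standard fact about interpolation; see \cite{EGH}. We include a proof.

\begin{lemma}\label{lem:collinear}
A configuration of strength three and weight $w\le7$ is collinear.
\end{lemma}
\begin{proof}
No product of at most three affine functions can be nonzero at exactly one point of the configuration, because the configuration would fail that check. We also use that, for any affine subspace and any point outside it, some affine function vanishes on the subspace and not at the point.

Suppose first that no line contains five of the points. Group $x_1,\ldots,x_{w-1}$ according to the line joining them to $x_w$, and renumber them so that each group is consecutive. Every group has at most three members, so $x_i$ and $x_{i+3}$ lie in different groups whenever $i+3\le w-1$. For $i=1,2,3$, consider the points $x_j$ with $j\in\{i,i+3\}$ and $j\le w-1$. Their affine span, which may be empty, misses $x_w$. Choose an affine function $\ell_i$ vanishing on them but not at $x_w$. Then $\ell_1\ell_2\ell_3$ is nonzero at $x_w$ and at no other point of the configuration, a contradiction.

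So some line contains at least five of the points, and at most two points lie off it. If $x$ is such a point, one affine function vanishes on the line but not at $x$. A second vanishes at the other outside point, if there is one, but not at $x$. Their product is nonzero only at $x$, again a contradiction. Hence all the points lie on the line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}(b)]
Use \eqref{eq:quadratic} with $t=3$, the check \eqref{eq:cubic}, and \eqref{eq:staggered} with $(e,g,b)=(4,6,60)$. Suppose a configuration of weight at most seven passes them all. By Lemma~\ref{lem:quadratic} it has strength two and lies in a plane. By Lemma~\ref{lem:cubic} it has strength three, and by Lemma~\ref{lem:collinear} it is collinear. This contradicts Lemma~\ref{lem:staggered}. The total cost is
\[
 \left(\frac72m+1\right)+(m+1)+\left(\frac m4+30\right)=\frac{19}4m+32.\qedhere
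\]
\end{proof}

\subsection{Arbitrary alphabets and lengths}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a prime $p\ge\max(q,5)$, and regard $\Sigma_q$ as a subset of $\F_p$. Let $m$ be the least positive multiple of $60$ with $p^m\ge n$, so that $p^m\le p^{60}n$. Take a parity-check matrix of either code in Proposition~\ref{prop:linear}, with $Q=p$, and keep $n$ of its columns.

Partition $\Sigma_q^n$ by syndrome. The difference of two distinct words in one class is a nonzero word with zero syndrome. It has weight at least six for the first code and at least eight for the second. The numbers of classes are at most
\[
 p^{17m/6+5}=O_q(n^{17/6})\qquad\text{and}\qquad p^{19m/4+32}=O_q(n^{19/4}),
\]
respectively. A largest class is the required code.
\end{proof}

\section{General distance}\label{sec:general}
Fix $q\ge2$ and $d\ge4$, and put $r=d-3$ and $s=d-1$. All constants in this section may depend on $q$ and $d$.

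\subsection{Real lifts}
A \emph{dependency} in $\F_{p^m}$ consists of distinct elements $x_1,\ldots,x_w$, with $1\le w\le s$, and integers $\delta_i$, with $0<|\delta_i|<q$, such that
\[
 \sum_i\delta_i=0\ \text{ in }\Z,\qquad
 \sum_i\delta_ix_i^j=0\ \text{ in }\F_{p^m}\quad(1\le j\le r).
\]
We need the following result from \cite{Y}.

\begin{lemma}[Yekhanin]\label{lem:lifts}
There are a number field $E\subseteq\R$ with ring of integers $R$, a finite set $\Lambda\subseteq E$, a positive integer $M$ with $M\Lambda\subseteq R$, and a set $\cP$ of primes, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The set $\cP$ meets $[Y,2Y]$ for all large $Y$.
\item No $p\in\cP$ divides $M$, and each $p\in\cP$ comes with a unital ring homomorphism $\varphi_p:R\to\F_p$. For $\lambda\in\Lambda$ write $\bar\lambda=\varphi_p(M\lambda)/M$.
\item If $p\in\cP$ and $m>r!$ is prime, then every dependency in $\F_{p^m}$ has $w=s$, and there are distinct $\lambda_1,\ldots,\lambda_s\in\Lambda$ with $x_i=x_1+\bar\lambda_i(x_2-x_1)$ for all $i$.
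\end{enumerate}
\end{lemma}
\begin{proof}
This is \cite[Lemma~3.3, Definition~4.6 and Proposition~6.3]{Y}, with $0$ and $1$ added to $\Lambda$. The statement there concerns the first three locators of a dependency listed in any order. Apply it to $x_1,x_2,x_i$ for each $i\ge3$, and put $\lambda_1=0$ and $\lambda_2=1$. The $\lambda_i$ are distinct because the $x_i$ are.
\end{proof}

The proof of \eqref{eq:yekhanin} uses three of these $s$ collinear points. We will use all of them.

\subsection{Iterated spheres}
Let $D=[E:\Q]$, and fix a $\Z$-basis of $R$. Let $B_H$ be the set of elements of $R$ whose $D$ coordinates in this basis lie in $\{0,\ldots,H-1\}$.

\begin{definition}\label{def:pattern}
A tuple $(y_1,\ldots,y_s)\in E^s$ is an \emph{$e$-pattern} if $y_i=P(\lambda_i)$ for some $P\in E[X]$ of degree at most $e$ and some distinct \emph{nodes} $\lambda_1,\ldots,\lambda_s\in\Lambda$. A subset of $E$ is \emph{$e$-free} if every $e$-pattern with entries in it has all entries equal.
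\end{definition}

A translate of an $e$-free set is again $e$-free. The following lemma is Rankin's induction \cite{Rankin}, carried out in $R$.

\begin{lemma}\label{lem:rankin}
Let $j\ge0$ and $e\ge1$ be integers with $2^je<s$. For every $H\ge2$, the box $B_H$ has an $e$-free subset of size at least
\[
 H^D\exp\bigl(-O\bigl((\log H)^{1/(j+1)}\bigr)\bigr).
\]
\end{lemma}
\begin{proof}
We use induction on $j$. A single point suffices if $j=0$ or if $H$ is bounded. So let $j\ge1$, and let $H$ be large.

\smallskip\noindent\textbf{Digits.}
For fixed nodes, the $e$-patterns form a subspace of $E^s$. It is cut out by finitely many equations $\sum_ic_iy_i=0$ with $c_i\in R$. Fix such equations for each of the finitely many choices of nodes. There is an integer $C\ge1$ such that, for all $h\ge1$ and $y_1,\ldots,y_s\in B_h$, every coordinate of each of the sums $\sum_ic_iy_i$ has absolute value less than $Ch$. Put
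\[
 L=\bigl\lceil(\log H)^{1/(j+1)}\bigr\rceil,\qquad
 h=\bigl\lfloor H^{1/L}/C\bigr\rfloor,\qquad b=Ch.
\]
Since $H^{1/L}\to\infty$, we have $h\ge H^{1/L}/(2C)$. The map $f(v)=\sum_{l=0}^{L-1}b^lv_l$ is an injection from $B_h^L$ into $B_H$.

Suppose $f(v^{(1)}),\ldots,f(v^{(s)})$ is an $e$-pattern with nodes $\lambda_i$. Each of the defining equations gives
\[
 \sum_lb^l\sum_ic_iv^{(i)}_l=0.
\]
In each of the $D$ coordinates, this is an integer relation $\sum_lb^ln_l=0$ with $|n_l|<b$. Such a relation forces every $n_l$ to vanish. So for each $l$ there is a polynomial $P_l\in E[X]$ of degree at most $e$ with
\begin{equation}\label{eq:digits}
 v^{(i)}_l=P_l(\lambda_i)\qquad(1\le i\le s).
\end{equation}

\smallskip\noindent\textbf{Choosing the radii.}
For $v\in B_h^L$ let $\Theta(v)=\sum_lv_l^2\in R$. Its coordinates are $O(Lh^2)$, so all its values lie in one translate $z+B_{H'}$, with $2\le H'=O(Lh^2)$. Note that $\log H'=O((\log H)^{j/(j+1)})$. The induction hypothesis for $(j-1,2e)$ gives a $2e$-free set $T\subseteq B_{H'}$ with
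\[
 \frac{|T|}{(H')^D}\ge\exp\bigl(-O\bigl((\log H')^{1/j}\bigr)\bigr)\ge\exp(-O(L)).
\]
Consider the translates $z+\tau+T$, where $\tau\in R$ has all coordinates in $(-H',H')$. There are fewer than $(2H')^D$ choices of $\tau$, and each point of $z+B_{H'}$ is covered for exactly $|T|$ of them. Hence one translate $T'$ contains $\Theta(v)$ for at least a fraction $|T|/(2H')^D$ of all $v\in B_h^L$. The set
\[
 A=\{f(v):v\in B_h^L,\ \Theta(v)\in T'\}
\]
therefore satisfies $|A|\ge h^{DL}\exp(-O(L))\ge H^D\exp(-O(L))$.

\smallskip\noindent\textbf{No nonconstant pattern.}
Take an $e$-pattern in $A$, and let the $P_l$ be as in \eqref{eq:digits}. The polynomial $G=\sum_lP_l^2$ has degree at most $2e$, and $G(\lambda_i)=\Theta(v^{(i)})\in T'$ for every $i$. Since $T'$ is $2e$-free, these $s$ values are equal. Since $2e<s$, the polynomial $G$ is constant.

If the largest degree $a$ among the $P_l$ were positive, the coefficient of $X^{2a}$ in $G$ would be a sum of real squares, not all zero. So every $P_l$ is constant, and $v^{(1)}=\cdots=v^{(s)}$. Thus $A$ is $e$-free.
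\end{proof}

\subsection{From pattern-free sets to codes}
\begin{proof}[Proof of \eqref{eq:rankin}]
Put $\kappa=1/\lceil\log_2s\rceil$, fix a prime $m>r!$, and let $p\in\cP$ be large. There is a constant $C_1$ such that, for $y,y',y''\in B_H$ and $\lambda\in\Lambda$, all complex conjugates of
\begin{equation}\label{eq:small}
 y-y'\qquad\text{and}\qquad M(y''-y)-M\lambda(y'-y)
\end{equation}
have absolute value at most $C_1H$. Take $H=\lfloor p^{1/D}/(2C_1)\rfloor$. The elements \eqref{eq:small} then have norm less than $p$ in absolute value. The kernel of $\varphi_p$ is an ideal of index $p$, so the norm of each of its elements is divisible by $p$. Hence an element \eqref{eq:small} lies in that kernel only if it is zero. In particular, $\varphi_p$ is injective on $B_H$.

Let $A\subseteq B_H$ be given by Lemma~\ref{lem:rankin} with $e=1$ and $j=\lceil\log_2s\rceil-1$. Identify $\F_p^m$ linearly with $\F_{p^m}$, and put $S=\varphi_p(A)^m$. Since $m$ is fixed, there is a constant $C_2$ with
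\begin{equation}\label{eq:size}
 |S|\ge p^m\exp\bigl(-C_2(\log p)^\kappa\bigr).
\end{equation}

We claim that $S$ contains no dependency. Suppose $x_1,\ldots,x_s\in S$ form one, and take $\lambda_i$ as in Lemma~\ref{lem:lifts}(iii). Fix one of the $m$ coordinates, and let $y_i\in A$ lift that coordinate of $x_i$. Then $\varphi_p$ sends $M(y_i-y_1)-M\lambda_i(y_2-y_1)$ to zero, so $y_i=y_1+\lambda_i(y_2-y_1)$. This is a $1$-pattern in $A$, and therefore $y_1=y_2$. The same holds in every coordinate, so $x_1=x_2$, a contradiction.

Given large $n$, define $Y$ by $m\log Y=\log n+C_2(\log n)^\kappa$, and choose $p\in\cP\cap[Y,2Y]$. As $m\ge2$, we have $p\le n$, and \eqref{eq:size} gives $|S|\ge n$. Choose distinct $x_1,\ldots,x_n\in S$. Partition $\Sigma_q^n$ by the values of
\[
 \sum_iu_i\bmod sq,\qquad \sum_iu_ix_i^j\quad(1\le j\le r).
\]
Suppose two distinct words in one class differ in at most $s$ positions. Their integer differences have a sum that is divisible by $sq$ and smaller than $sq$ in absolute value, hence zero. They would thus give a dependency in $S$. So every class has minimum distance at least $d$. The number of classes is at most
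\[
 sq\,(2Y)^{rm}=n^r\exp\bigl(O((\log n)^\kappa)\bigr).\qedhere
\]
\end{proof}

\subsection{The BCH coefficient over any alphabet}
In a BCH code, every $q$th moment check is redundant because of the Frobenius map. When $q$ is not a prime power, a root of unity of order $q$ has the same effect.

\begin{proof}[Proof of \eqref{eq:bch}]
Fix a prime $p>\max(q,d)$ and a power $Q>1$ of $p$ with $Q\equiv1\pmod q$. Let $F$ be the smallest extension of $\F_Q$ with more than $qn$ elements, so that $|F|=O(n)$. Let $\zeta\in F^*$ have order $q$, and choose $x_1,\ldots,x_n\in F^*$ in distinct cosets of $\langle\zeta\rangle$. Partition $\Sigma_q^n$ by the values of
\[
 \sum_iu_i\bmod q,\qquad
 \sum_i(\zeta^{u_i}x_i)^j\quad(1\le j\le d-2,\ q\nmid j).
\]
There are $\lceil(d-2)(q-1)/q\rceil$ exponents $j$ in this list. It is therefore enough to show that every class has minimum distance at least $d$.

Suppose $u$ and $v$ lie in one class and differ exactly on a set $I$ of size $w$, where $1\le w\le d-1$. The sets
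\[
 A=\{\zeta^{u_i}x_i:i\in I\},\qquad A'=\{\zeta^{v_i}x_i:i\in I\}
\]
are disjoint, and each has $w$ elements. Their $j$th power sums agree for $1\le j\le d-2$. For $q\nmid j$ this is one of the checks, and for $q\mid j$ both sums equal $\sum_{i\in I}x_i^j$.

Since $p>d$, Newton's identities show that $A$ and $A'$ have the same elementary symmetric functions of degrees $1,\ldots,w-1$. They also have the same product, because $\sum_{i\in I}u_i\equiv\sum_{i\in I}v_i\pmod q$. Hence they are the root sets of the same monic polynomial of degree $w$. This contradicts their disjointness.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}.

\section{Limitations and questions}\label{sec:limitations}
\subsection{Why the argument stops at distance eight}
Lemma~\ref{lem:quadratic} holds for every $t$, and its checks exceed the Hamming coefficient by only $1/2$. The difficulty lies in the configurations that survive them. In odd characteristic, let $t\ge3$, take independent $y_1,\ldots,y_{t-1}\in F$, and put $y_t=-(y_1+\cdots+y_{t-1})$. Give each $y_i$ the coefficient $1$ and each $-y_i$ the coefficient $-1$. This configuration passes every linear check and every even check, and its affine span has dimension $t-1$.

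So the dimension bound in Lemma~\ref{lem:quadratic} is sharp, and from distance ten onwards the survivors need not be planar. The proof of Lemma~\ref{lem:cubic} relies on the zeros of a binary cubic having bounded degree over $k$. This fails for cubic forms in three or more variables. At distance seven the survivors are planar, but there our checks do not bring the total below $d-3$. None of this is a lower bound for general codes.

\subsection{Questions}
The main open question, raised in \cite{Y}, is whether $c(q,d)=\lfloor(d-1)/2\rfloor$ for all $q$ and $d$. Two smaller ones arise from the present construction. Can a nonlinear code avoid the cost of the cubic norm, and so reach $c(q,6)\le5/2$ for every $q$? And is $c(q,d)<d-3$ for all $q$ and all $d\ge6$?

\end{document}
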